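\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Se}{\mathcal S_e}
\newcommand{\one}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dyson Equations:\\[3pt]
A Short Proof of the Self-Energy Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

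\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Karpeshina's theorem on the
continuum Dyson equation in $L^2(\mathbb R^3)$ with an arbitrary measurable
defect set. The proof uses the equivalent norm determined by the imaginary
part of the self-energy. One inequality for this norm gives existence,
uniqueness, holomorphy, and the weighted resolvent bound. Neither a
holomorphic fixed-point theorem nor a factorization of the resolvent is
needed. The uniform bound for the self-energy and its spatially weighted
form are then two cases of one estimate, which also raises the exponent in
the weighted form from $2/7$ to $2/5$. We include a shortened proof of the
companion theorem on the homogeneous equation, with all its high-energy
estimates.
\end{abstract}

\section{Introduction}\label{sec:intro}
Given a self-adjoint operator $H$ and a positivity-preserving linear map
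$\SSS$ on bounded operators, the Dyson equation asks for an operator
$\Sigma(z)$, the \emph{self-energy}, such that
\begin{equation}\label{eq:abstract}
\Sigma(z)=\SSS\bigl[(H-z-\Sigma(z))^{-1}\bigr],
\qquad z\in\mathbb C\setminus\mathbb R.
\end{equation}

Equations of this type appear in random matrix theory in the work of
Pastur~\cite{Pastur}. Helton, Rashidi Far, and Speicher~\cite{HRS} solved
the equation in a $C^*$-algebra by means of the Earle--Hamilton
theorem~\cite{EH}; error estimates for the resulting iteration are given
in~\cite{HMS}. Ajanki, Erd\H{o}s, and Kr\"uger~\cite{AjEK} and Alt,
Erd\H{o}s, and Kr\"uger~\cite{AEK} obtained estimates uniform up to the
real axis, using a flatness assumption on $\SSS$ and a balanced polar
decomposition of the resolvent.

Karpeshina~\cite{K} recently treated a continuum model for which flatness
fails. There $H=-\Delta+W$ acts in $L^2(\mathbb R^3)$, and the map in
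\eqref{eq:abstract} is
\begin{equation}\label{eq:covariance}
\Se[T]=\sigma^2\int_{\Omega^c}v_aTv_a\dd a,
\qquad (v_au)(x)=v(x-a)u(x),
\end{equation}
where $0\le v\in C_c^2(\mathbb R^3)$ and $\Omega$ is a set of deleted
centers. We prove both theorems of~\cite{K} in full:
\begin{enumerate}
\item \textbf{The exterior case.} For every measurable $\Omega$, the
self-energy exists, is unique, and is bounded independently of $\Omega$,
$W$, and $z$. It is small in regions reached by few centers.
\item \textbf{The homogeneous case.} For $\Omega=\varnothing$ and $W=0$,
the self-energy is a Fourier multiplier. At large energy $k^2$, its symbol
and all momentum derivatives are $O(1/k)$, and its imaginary part has
exact order $1/k$ near the sphere $|\xi|=k$.
\end{enumerate}

Our method is to attach the norm
$\|u\|_X^2=\ip{(\im z+\im X)u}{u}$ to each candidate self-energy $X$, and
to write the Ward identity as the inequality \eqref{eq:ward} between such
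norms. The three main steps of~\cite{K} are replaced as follows.
\begin{itemize}
\item The construction in~\cite{K} uses the Earle--Hamilton theorem,
followed by an equicontinuity argument for the dependence on $z$. Here
\eqref{eq:ward} and Cauchy--Schwarz show that the iteration converges
geometrically, locally uniformly in $z$.
\item The central estimate of~\cite{K} is the two-mode resolvent bound
\eqref{eq:two-mode}. Its proof there uses a balanced polar decomposition
for an unbounded operator, a transformed covariance map, and operator
monotonicity of the square root. Here \eqref{eq:ward} shows that the
product of the resolvent with a mode is a contraction in the norm attached
to the solution. Taking a spectral radius gives \eqref{eq:two-mode}.
\item The self-energy estimates in~\cite{K} are assembled from local
operator bounds, using finite overlap and nets in the sublevel sets of
the coverage function. Here we prove one global estimate with a free
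weight on the centers, and substitute two explicit weights.
\end{itemize}
At high energy, one pointwise bound for the resolvent symbol replaces the
study of its radial zeros.

The contraction argument belongs to a known circle of ideas. The quantity
we contract is the hyperbolic gauge
$\|(\im a)^{-1/2}(a-c)(\im c)^{-1/2}\|$ studied by Belinschi~\cite{Bel}
and Belinschi and Vinnikov~\cite{BV}. Commutative versions of the argument
appear in \cite[Chapter~4]{QVE}, \cite[Section~3.4]{Louart}, and
\cite[Section~6.3]{Chouard}, and a related Cauchy--Schwarz proof of
uniqueness for matrices in \cite[Appendix~A.2]{MS}. Bounding a symmetric
operator through a second norm is an idea of Krein and Lax;
see~\cite{Lax}. From~\cite{K} we keep the comparison of a mode with the
covariance, the weighted Cauchy--Schwarz step and the second-difference
inequality in Section~\ref{sub:uniform}, the complex extension, contour
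shift, and spherical cap in Section~\ref{sub:high}, and the argument of
Section~\ref{sub:technical}. All of these are proved below. Our
contributions are the proof of \eqref{eq:two-mode} by a change of norm and
the global choice of weights in Section~\ref{sub:uniform}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:main}
states the theorems and reduces them to the lemmas of
Section~\ref{sec:proofs}. Sections~\ref{sub:exist}--\ref{sub:uniform}
carry out the three steps above. Section~\ref{sub:high} treats high
energies, and Section~\ref{sub:technical} treats solutions not assumed to
be bounded. The appendix computes the covariance map in momentum space.

\section{Notation and assumptions}\label{sec:notation}
Let $\HH=L^2(\mathbb R^3)$, with inner product linear in the first
argument, and let $\BB$ be the algebra of bounded operators on $\HH$.
A norm without a subscript is that of $\HH$ or $\BB$. We write
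$\im T=(T-T^*)/(2i)$ and $\spr T$ for the spectral radius. Functions of
$x$ are identified with multiplication operators. The Lebesgue measure of
a set $U$ is $|U|$, and $B(y,t)$ is an open ball. We fix $\sigma,s>0$ and
assume
\begin{equation}\label{eq:standing}
0\le v\in C_c^2(\mathbb R^3),\qquad v\not\equiv0,\qquad
\supp v\subset B(0,s).
\end{equation}
The positive constants $c,C,C_v,\delta,k_0$ depend only on $v,\sigma,s$;
a constant $C_\alpha$ may also depend on the multi-index $\alpha$. For
$z\in\mathbb C\setminus\mathbb R$ put
\begin{equation}
\tau=\im z,\qquad \kappa=\sigma^2\|v\|^2,\qquad
q=\frac{\kappa}{\kappa+\tau^2}<1.
\end{equation}

Let $\Omega\subset\mathbb R^3$ be measurable. Since
$\int_{\mathbb R^3}\|v_au\|^2\dd a=\|v\|^2\|u\|^2$, the weak integral
\eqref{eq:covariance} exists by Cauchy--Schwarz, and
\begin{equation}\label{eq:S-basic}
\|\Se[T]\|\le\kappa\|T\|,\qquad \Se[T^*]=\Se[T]^*,\qquad T\in\BB.
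\end{equation}
When $\Omega=\varnothing$ we write $\SSS$ for $\Se$.

The \emph{coverage function} $m_e$, and the \emph{mode} $m_{e,h}$ of a
function $h\ge0$ with $\|h\|_{L^2(\Omega^c)}\le1$, are
\begin{equation}\label{eq:modes}
m_e(x)=\int_{\Omega^c}v(x-a)\dd a,\qquad
m_{e,h}(x)=\sigma\int_{\Omega^c}h(a)v(x-a)\dd a.
\end{equation}
They satisfy $0\le m_e\le m:=\int v$ and $0\le m_{e,h}\le\sigma\|v\|$.

In the exterior problem, $H$ is any self-adjoint operator on $\HH$. This
includes the operators $H_W$ of~\cite{K}, namely the closures of
$-\Delta+W$ on $C_c^\infty(\mathbb R^3)$ with
$W\in L^\infty_{\mathrm{loc}}$ real and $W(x)\ge-C_W(1+|x|^2)$ almost
everywhere. Such a closure is self-adjoint by the Faris--Lavine theorem
\cite[Theorem~X.38 and its corollaries]{RS}.

We write $\mathcal F$ for the unitary Fourier transform and
$\widehat v(\zeta)=\int e^{-i\zeta\cdot x}v(x)\dd x$ for
$\zeta\in\mathbb C^3$. For $\phi\in L^\infty(\mathbb R^3)$, the Fourier
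multiplier $A_\phi$ is defined by $\mathcal FA_\phi u=\phi\,\mathcal Fu$.
Finally, set
\begin{equation}
F(\zeta)=\frac{\sigma^2}{(2\pi)^3}\,\widehat v(\zeta)\widehat v(-\zeta).
\end{equation}
This function is even and entire. On $\mathbb R^3$ it equals
$\sigma^2(2\pi)^{-3}|\widehat v|^2$ and has integral $\kappa$.

\section{Main results}\label{sec:main}
\subsection{The exterior self-energy}
\begin{theorem}[Arbitrary deleted sets]\label{thm:exterior}
Assume \eqref{eq:standing}. Let $\Omega$ be measurable, $H$ self-adjoint,
and $z\in\mathbb C\setminus\mathbb R$.

\textup{\textbf{1.}}~Exactly one operator $\Sigma_e(z)\in\BB$ satisfies
$\tau\im\Sigma_e(z)\ge0$ and
\begin{equation}\label{eq:dyson}
\Sigma_e(z)=\Se[R_e(z)],\qquad R_e(z)=(H-z-\Sigma_e(z))^{-1}.
\end{equation}

\textup{\textbf{2.}}~If $U_1,U_2$ are measurable and $\dist(U_1,U_2)>2s$,
then $\one_{U_1}\Sigma_e(z)\one_{U_2}=0$.

\textup{\textbf{3.}}~The functions
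$\Sigma_e,R_e:\mathbb C\setminus\mathbb R\to\BB$ are holomorphic in norm.
For $u\in\HH$ and $0<\theta\le2/5$,
\begin{gather}
\|\Sigma_e(z)\|\le\sigma\|v\|_\infty|B(0,2s)|^{1/2},\label{eq:uniform}\\
\|\Sigma_e(z)u\|+\|\Sigma_e(z)^*u\|
\le C_v\|u\|^{1-\theta}\|m_e^{1/2}u\|^{\theta}.\label{eq:coverage}
\end{gather}
For any two modes and $R\in\{R_e(z),R_e(z)^*\}$,
\begin{equation}\label{eq:two-mode}
\|m_{e,h_0}^{1/2}R\,m_{e,h_1}^{1/2}\|\le1.
\end{equation}

\textup{\textbf{4.}}~Let $\widetilde\Sigma$ be closed and densely defined,
with $\tau\im\ip{\widetilde\Sigma u}{u}\ge0$ on its domain. Suppose that
$H-z-\widetilde\Sigma$ maps $\Dom H\cap\Dom\widetilde\Sigma$ bijectively
onto $\HH$, with inverse $\widetilde R$, and that
\begin{equation}\label{eq:weak}
\ip{\widetilde\Sigma u}{f}
=\sigma^2\int_{\Omega^c}\ip{\widetilde Rv_au}{v_af}\dd a,
\qquad u\in\Dom\widetilde\Sigma,\quad f\in\HH.
\end{equation}
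Then $\Dom\widetilde\Sigma=\HH$ and
$(\widetilde\Sigma,\widetilde R)=(\Sigma_e(z),R_e(z))$.

\textup{\textbf{5.}}~The iterates $\Sigma_e^{(0)}=0$,
$\Sigma_e^{(n+1)}=\Se[(H-z-\Sigma_e^{(n)})^{-1}]$ satisfy
\begin{equation}\label{eq:rate}
\|\Sigma_e^{(n)}(z)-\Sigma_e(z)\|\le\frac{\kappa}{|\tau|}\,\frac{q^n}{1-q}.
\end{equation}
\end{theorem}

\noindent{\em Remark.}
Taking $H=H_W$ and $\theta=2/7$ gives \cite[Theorem~3.1]{K}. The exponent
$2/5$ is what our computation produces directly. It can also be extracted
from the sublevel-set estimate in \cite[Section~4.3]{K} by an additional
dyadic summation.

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
By Section~\ref{sub:reflection} we may take $\tau>0$, except in part~4.
Section~\ref{sub:exist} proves parts~1 and~5 and holomorphy. In part~2, no
ball $B(a,s)$ meets both sets, so $\one_{U_1}v_aR_ev_a\one_{U_2}=0$ for
every $a$; now use \eqref{eq:dyson}. The estimate \eqref{eq:two-mode} is
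Lemma~\ref{lem:modes}, and \eqref{eq:uniform}--\eqref{eq:coverage} are
proved in Section~\ref{sub:uniform}. Part~4 follows from part~1 and
Lemma~\ref{lem:automatic}.
\end{proof}

\subsection{The homogeneous self-energy}
\begin{theorem}\label{thm:hom}
Assume \eqref{eq:standing}, and let $z\in\mathbb C\setminus\mathbb R$.

\textup{\textbf{1.}}~The equation
$\Sigma_0=\SSS[(-\Delta-z-\Sigma_0)^{-1}]$ has exactly one solution
$\Sigma_0(z)\in\BB$ with $\tau\im\Sigma_0(z)\ge0$. It has the finite-range
property in part~2 of Theorem~\ref{thm:exterior}.

\textup{\textbf{2.}}~The solution is a Fourier multiplier,
$\Sigma_0(z)=A_{\mu(\cdot,z)}$, and hence commutes with translations.
For multipliers, the operator equation is equivalent to
\begin{equation}\label{eq:mu}
\mu(\cdot,z)=F*r(\cdot,z),\qquad
r(\xi,z)=\frac1{|\xi|^2-z-\mu(\xi,z)}.
\end{equation}
One has $\tau\im\mu(\xi,z)\ge0$ for all $\xi$. The finite-range property
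is equivalent to
\begin{equation}\label{eq:support}
\supp\mathcal F^{-1}\mu(\cdot,z)\subset\overline{B(0,2s)}.
\end{equation}

\textup{\textbf{3.}}~The function $\mu$ is holomorphic in $z$, and
$\|\partial_\xi^\alpha\mu(\cdot,z)\|_\infty\le C_\alpha$ for all $\alpha$
and $z$. There is $k_0\ge1$, independent of $\alpha$, such that
$\|\partial_\xi^\alpha\mu(\cdot,z)\|_\infty\le C_\alpha/k$ whenever
\begin{equation}\label{eq:range}
z=k^2+i\tau,\qquad k\ge k_0,\qquad 0<|\tau|\le1.
\end{equation}

\textup{\textbf{4.}}~In the range \eqref{eq:range},
$\|r(\cdot,z)\|_\infty\le Ck$ and
$\|r(\cdot,z)\|_{L^2(\mathbb R^3)}^2\le Ck^2$.

\textup{\textbf{5.}}~In the range \eqref{eq:range}, uniformly in
$\xi\in\mathbb R^3$ and $\tau$,
\begin{equation}\label{eq:asymptotic}
\lvert\im\mu(\xi,z)\rvert=\frac{\sigma^2}{16\pi^2k}
\int_{|\eta|=k}|\widehat v(\xi-\eta)|^2\dd S(\eta)+O(k^{-2}).
\end{equation}
For some $\delta>0$, one has $c/k\le\lvert\im\mu(\xi,z)\rvert\le C/k$ when
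$\bigl||\xi|-k\bigr|\le\delta$.

\textup{\textbf{6.}}~If $\widetilde\mu$ is measurable and, almost
everywhere, is finite, satisfies $\tau\im\widetilde\mu\ge0$, and solves
\eqref{eq:mu}, then $\widetilde\mu=\mu(\cdot,z)$ almost everywhere.

\textup{\textbf{7.}}~The functions $\mu_0=0$,
$\mu_{n+1}=F*(|\cdot|^2-z-\mu_n)^{-1}$ tend to $\mu(\cdot,z)$ in
$L^\infty$. The operator iterates are $A_{\mu_n}$ and tend to
$\Sigma_0(z)$ in norm.
\end{theorem}

\noindent{\em Remark.} This is \cite[Theorem~3.2]{K}.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Part~1 is a case of Theorem~\ref{thm:exterior}.
Section~\ref{sec:appendix} proves that
\begin{equation}\label{eq:momentum}
\SSS[A_\phi]=A_{F*\phi},\qquad \phi\in L^\infty(\mathbb R^3).
\end{equation}
If $\tau\im\phi\ge0$, then $(-\Delta-z-A_\phi)^{-1}$ has symbol
$(|\xi|^2-z-\phi)^{-1}$. Thus the two equations in part~2 are equivalent,
and the operator iterates are $A_{\mu_n}$. Since $\phi\mapsto A_\phi$ is a
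linear isometry of $L^\infty$ into $\BB$, their limit is a multiplier
$A_\mu$, part~7 holds, and $\mu$ is holomorphic in $z$ with values in
$L^\infty$. We use the continuous representative $F*r$ of $\mu$, which has
the stated sign everywhere.

The operator $A_\mu$ is convolution with the distribution
$(2\pi)^{-3/2}\mathcal F^{-1}\mu$. Hence \eqref{eq:support} implies finite
range, and the converse follows by applying $A_\mu$ to an approximate
identity with shrinking support. The estimates in parts~3--5 are proved
in Section~\ref{sub:high} for $\tau>0$, which suffices by
Section~\ref{sub:reflection}. In part~6, $\widetilde\mu$ is bounded by
Lemma~\ref{lem:automatic}, so $A_{\widetilde\mu}=\Sigma_0(z)$ by parts~1
and~2.
\end{proof}

\subsection{Reduction to the upper half-plane}\label{sub:reflection}
By \eqref{eq:S-basic},
\[
\Se[(H-z-X)^{-1}]^*=\Se[(H-\overline z-X^*)^{-1}].
\]
Thus $X\mapsto X^*$ matches the bounded solutions and the iterates at $z$
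with those at $\overline z$, and it respects the sign condition.
Consequently $\Sigma_e(\overline z)=\Sigma_e(z)^*$,
$R_e(\overline z)=R_e(z)^*$, and
$\mu(\xi,\overline z)=\overline{\mu(\xi,z)}$. Holomorphy and all the
estimates above are invariant under this reflection. In
Sections~\ref{sub:exist}--\ref{sub:high} we therefore assume $\tau>0$.

\section{Proofs}\label{sec:proofs}
\subsection{Existence, uniqueness and holomorphy}\label{sub:exist}
Let $\PP=\{X\in\BB:\im X\ge0\}$, a closed subset of $\BB$. For $X\in\PP$
define
\begin{equation}
\|u\|_X^2=\tau\|u\|^2+\im\ip{Xu}{u},\qquad
R_X=(H-z-X)^{-1},\qquad \Psi(X)=\Se[R_X].
\end{equation}
The norm $\|\cdot\|_X$ is equivalent to the norm of $\HH$.

\begin{lemma}[Ward inequality]\label{lem:ward}
Let $X\in\PP$. Then $R_X$ exists, $\|R_X\|\le1/\tau$, $\Psi(X)\in\PP$, and
$\|\Psi(X)\|\le\kappa/\tau$. For $R\in\{R_X,R_X^*\}$ and $u\in\HH$,
\begin{equation}\label{eq:ward}
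\sigma^2\int_{\Omega^c}\|Rv_au\|_X^2\dd a
=\im\ip{\Psi(X)u}{u}\le q\,\|u\|_{\Psi(X)}^2.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\Dom H$,
\[
\im\ip{u}{(H-z-X)u}=\im\ip{(H-\overline z-X^*)u}{u}
=\|u\|_X^2\ge\tau\|u\|^2.
\]
So the closed operator $H-z-X$ and its adjoint are both bounded below by
$\tau$. Hence $R_X$ exists, $\|R_X\|\le1/\tau$, and
$\|\Psi(X)\|\le\kappa/\tau$. Substituting $u=R_Xf$ in the first expression
and $u=R_X^*f$ in the second gives
\[
\im\ip{R_Xf}{f}=\|R_Xf\|_X^2=\|R_X^*f\|_X^2.
\]
Take $f=v_au$ and integrate. This proves the equality in \eqref{eq:ward}
and shows that $\Psi(X)\in\PP$. Finally, for $y=\im\ip{\Psi(X)u}{u}$, the
bound $y\le(\kappa/\tau)\|u\|^2$ rearranges to $y\le q(\tau\|u\|^2+y)$.
\end{proof}

\begin{lemma}[Contraction]\label{lem:contraction}
For $X,Y\in\PP$ and $n\ge1$,
\begin{equation}\label{eq:contraction}
\|\Psi^n(X)-\Psi^n(Y)\|\le\frac{q^n}{1-q}\,\|X-Y\|.
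\end{equation}
\end{lemma}

\begin{proof}
Let $d(X,Y)$ be the least constant such that
$|\ip{(X-Y)u}{f}|\le d(X,Y)\|u\|_Y\|f\|_X$ for all $u,f$. The identity
$R_X-R_Y=R_X(X-Y)R_Y$, Cauchy--Schwarz in $a$, and \eqref{eq:ward} give
\begin{align*}
|\ip{(\Psi(X)-\Psi(Y))u}{f}|
&\le d(X,Y)\,\sigma^2\int_{\Omega^c}\|R_Yv_au\|_Y\|R_X^*v_af\|_X\dd a\\
&\le q\,d(X,Y)\,\|u\|_{\Psi(Y)}\|f\|_{\Psi(X)}.
\end{align*}
Therefore $d(\Psi^n(X),\Psi^n(Y))\le q^nd(X,Y)\le q^n\|X-Y\|/\tau$. This
implies \eqref{eq:contraction}, because every $Z$ in the range of $\Psi$
satisfies $\|u\|_Z^2\le(\tau+\kappa/\tau)\|u\|^2=\tau\|u\|^2/(1-q)$.
\end{proof}

By \eqref{eq:contraction} with $X=\Psi(0)$ and $Y=0$, the iterates
$\Sigma_e^{(n)}=\Psi^n(0)$ form a Cauchy sequence in $\PP$. The case $n=1$
shows that $\Psi$ is continuous, so their limit $\Sigma_e$ is a fixed
point. Applying \eqref{eq:contraction} to two fixed points gives
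uniqueness, and applying it to $0$ and $\Sigma_e$ gives \eqref{eq:rate}.

If $X(z)\in\PP$ is holomorphic, then so is $R(z)=(H-z-X(z))^{-1}$. Indeed,
$\|R(z)\|\le1/\tau$, and
\[
R(z)-R(z')=R(z)\bigl[z-z'+X(z)-X(z')\bigr]R(z')
\]
gives first continuity and then differentiability in norm. By induction,
each $\Sigma_e^{(n)}$ is holomorphic. The convergence in \eqref{eq:rate}
is locally uniform in $z$, so $\Sigma_e$ is holomorphic, and hence so is
$R_e$.

\subsection{The resolvent bound for two modes}\label{sub:modes}
\begin{lemma}[Two modes]\label{lem:modes}
The estimate \eqref{eq:two-mode} holds.
\end{lemma}

\begin{proof}
Let $R\in\{R_e,R_e^*\}$. By the triangle inequality, Cauchy--Schwarz, and
\eqref{eq:ward} with $X=\Psi(X)=\Sigma_e$, every mode satisfies
\[
\|R\,m_{e,h}u\|_{\Sigma_e}
\le\sigma\int_{\Omega^c}h(a)\|Rv_au\|_{\Sigma_e}\dd a
\le\|u\|_{\Sigma_e}.
\]
Thus $(R^*m_{e,h_0})(R\,m_{e,h_1})$ is a contraction in an equivalent norm
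on $\HH$, and its spectral radius is at most one. Put
$T=m_{e,h_0}^{1/2}R\,m_{e,h_1}^{1/2}$. Since $T^*T$ is self-adjoint and
$\spr(XY)=\spr(YX)$ for bounded operators,
\[
\|T\|^2=\spr(T^*T)=\spr(R^*m_{e,h_0}R\,m_{e,h_1})\le1.\qedhere
\]
\end{proof}

\subsection{Uniform and weighted estimates for the self-energy}
\label{sub:uniform}
\begin{lemma}[Weighted estimate]\label{lem:weight}
Let $h>0$ be measurable on $\Omega^c$, let $w\ge0$ be bounded and
measurable on $\mathbb R^3$, and let $K>0$. Suppose that, for all
$x,y\in\mathbb R^3$ and almost every $a\in\Omega^c$,
\begin{equation}\label{eq:weights}
v(x-a)\le h(a)^2w(x),\qquad \int_{\Omega^c\cap B(y,2s)}h^2\le K^2.
\end{equation}
Then, for $\Sigma\in\{\Sigma_e,\Sigma_e^*\}$ and $u\in\HH$,
\begin{equation}\label{eq:weighted}
\|\Sigma u\|\le\sigma K\|v\|_\infty^{1/2}\|w^{1/2}u\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma=\Se[R]$ with $R\in\{R_e,R_e^*\}$. For $u,f\in\HH$ set
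\[
g(x)=\int_{\Omega^c}h(a)v(x-a)\dd a,\qquad
u_a=g^{-1/2}v_au,\qquad f_a=g^{-1/2}v_af,
\]
with $g^{-1/2}=0$ on $\{g=0\}$. The function $g$ is bounded by
\eqref{eq:weights}. Since $\int_{\{g=0\}}g=0$ and $h>0$, Tonelli's theorem
gives $v_a\one_{\{g=0\}}=0$ for almost every $a\in\Omega^c$. For such $a$
we have $v_au=g^{1/2}u_a$ and $v_af=g^{1/2}f_a$. Integrating the pointwise
bounds $v_a^2/h(a)\le w\,h(a)v_a$ and $h(a)v_a^2\le\|v\|_\infty h(a)v_a$,
first in $a$, gives
\begin{equation}\label{eq:two-integrals}
\int_{\Omega^c}\frac{\|u_a\|^2}{h(a)}\dd a\le\|w^{1/2}u\|^2,\qquad
\int_{\Omega^c}h(a)\|f_a\|^2\dd a\le\|v\|_\infty\|f\|^2.
\end{equation}
In particular, $u_a,f_a\in\HH$ for almost every $a$.

Both $u_a$ and $f_a$ vanish outside $B(a,s)$. On that ball, $\sigma g/K$
coincides with the mode of $K^{-1}h\one_{B(a,2s)}$, a function of norm at
most one in $L^2(\Omega^c)$. Hence \eqref{eq:two-mode} yields
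\[
|\ip{Rv_au}{v_af}|=|\ip{Rg^{1/2}u_a}{g^{1/2}f_a}|
\le\frac K\sigma\|u_a\|\,\|f_a\|.
\]
Multiply by $\sigma^2$ and integrate in $a$. Cauchy--Schwarz and
\eqref{eq:two-integrals} give \eqref{eq:weighted}.
\end{proof}

\paragraph{1. The uniform estimate.}
The choice $h=1$, $w=\|v\|_\infty$, $K^2=|B(0,2s)|$ gives
\eqref{eq:uniform}.

\paragraph{2. The estimate with the coverage function.}
Partition $\mathbb R^3$ into cubes of side $\epsilon\in(0,1]$, and let
$Q(a)$ be the cube containing $a$. Set
\begin{equation}
h(a)^2=\frac{\epsilon^3}{|\Omega^c\cap Q(a)|}\ge1.
\end{equation}
The denominator is positive for almost every $a\in\Omega^c$. Each cube $Q$
satisfies $\int_{\Omega^c\cap Q}h^2\le|Q|$, so we may take
$K^2=|B(0,2s+2)|$.

Let $L$ bound the norm of the Hessian of $v$. Since $v\ge0$, Taylor's
formula gives
\[
v(y+t)\le v(y+t)+v(y-t)\le2v(y)+L|t|^2,\qquad y,t\in\mathbb R^3.
\]
Thus $v(x-a)\le2v(x-b)+3L\epsilon^2$ for $b\in Q(a)$. Averaging over
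$b\in\Omega^c\cap Q(a)$, we find
\[
v(x-a)\le\frac{2m_e(x)}{|\Omega^c\cap Q(a)|}+3L\epsilon^2
\le h(a)^2w(x),\qquad w:=2\epsilon^{-3}m_e+3L\epsilon^2.
\]
Let $\|u\|=1$ and $\beta=\|m_e^{1/2}u\|/\sqrt m\in[0,1]$. For
$\Sigma\in\{\Sigma_e,\Sigma_e^*\}$, Lemma~\ref{lem:weight} gives
\[
\|\Sigma u\|^2\le C(\epsilon^{-3}\beta^2+\epsilon^2).
\]
Take $\epsilon=\beta^{2/5}$, or let $\epsilon\downarrow0$ if $\beta=0$.
Then $\|\Sigma u\|\le C\beta^{2/5}\le C\beta^\theta$, which proves
\eqref{eq:coverage}.

\subsection{High-energy estimates in the homogeneous case}\label{sub:high}
We prove the estimates in parts~3--5 of Theorem~\ref{thm:hom}, omitting
$z$ from the notation.

\paragraph{Step 1. Complex extension.}
Fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to one near
$\overline{B(0,2s)}$. By \eqref{eq:support},
$\mu=(2\pi)^{-3}\widehat\chi*\mu$. The entire function $\widehat\chi$ and
its derivatives decay rapidly, uniformly for bounded $\im\zeta$. The
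convolution therefore extends $\mu$ to an entire function, with
\begin{equation}\label{eq:bernstein}
\sup_{|\im\zeta|\le1}|\partial^\alpha\mu(\zeta)|
\le C_\alpha\|\mu\|_{L^\infty(\mathbb R^3)}.
\end{equation}
Together with \eqref{eq:uniform}, this proves the first estimate of
part~3. It also provides $M\ge1$, depending only on $v,\sigma,s$, such
that for $0<\tau\le1$ the entire function $p=\mu+i\tau$ satisfies
\begin{equation}\label{eq:class}
\im p>0\ \text{ on }\mathbb R^3,\qquad
|p(\zeta)|,\ |\nabla p(\zeta)|\le M\ \text{ for }|\im\zeta|\le1.
\end{equation}
The constants $p=i\varepsilon$, $0<\varepsilon\le1$, satisfy
\eqref{eq:class} as well.

\paragraph{Step 2. Comparison of denominators.}
For an entire function $p$ satisfying \eqref{eq:class}, put
\[
J_p(\xi)=\int_{\mathbb R^3}
\frac{F(\xi-\eta)}{|\eta|^2-k^2-p(\eta)}\dd\eta.
\]

\begin{lemma}[Contour shift]\label{lem:contour}
If $k\ge2M$ and the entire functions $p,\widetilde p$ satisfy
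\eqref{eq:class}, then
\[
\|J_p\|_\infty\le C/k,\qquad \|J_p-J_{\widetilde p}\|_\infty\le C/k^2.
\]
\end{lemma}

\begin{proof}
Fix $\nu\in\mathbb S^2$ and let $D_p(\rho)=\rho^2-k^2-p(\rho\nu)$. This
function has no zeros in the half-strip $\rho=t-iy$, $t\ge0$,
$0\le y\le1$. Indeed, for $t\le M$ we have $|D_p|\ge k^2-(M^2+1)-M>0$,
while for $t\ge M$,
\[
\im D_p(\rho)\le-2ty-\im p(t\nu)+My<0.
\]
Two integrations by parts give
$|\widehat v(\zeta)|\le C(1+|\re\zeta|)^{-2}$ for $|\im\zeta|\le1$, so
$|F(\xi-\rho\nu)|\le C(1+|\xi-t\nu|)^{-4}$ in the half-strip. By Cauchy's
theorem, the radial integral in $J_p$ may be moved to the contour
$\mathcal C$ given by $\rho=t-i\min(t,1)$, $t\ge0$:
\[
J_p(\xi)=\int_{\mathbb S^2}\int_{\mathcal C}
\frac{\rho^2F(\xi-\rho\nu)}{D_p(\rho)}\dd\rho\dd S(\nu).
\]
On $\mathcal C$ we have $|\rho|^2\,|\mathrm d\rho|\le3t^2\dd t$. The
integral of the modulus of the numerator is therefore at most
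$C\int_{\mathbb R^3}(1+|\xi-\eta|)^{-4}\dd\eta\le C$. Also $|\rho-k|\ge1$
and $|\rho+k|\ge k$ on $\mathcal C$, so $|D_p|\ge k-M\ge k/2$. Hence
$|D_p^{-1}|\le2/k$ and $|D_p^{-1}-D_{\widetilde p}^{-1}|\le8M/k^2$ there,
and both claims follow.
\end{proof}

\paragraph{Step 3. Estimates for the symbol.}
Let $z=k^2+i\tau$ with $k\ge2M$ and $0<\tau\le1$. Equation \eqref{eq:mu}
reads $\mu=J_{\mu+i\tau}$, so Lemma~\ref{lem:contour} gives
$\|\mu\|_\infty\le C_0/k$ for a constant $C_0=C_0(v,\sigma,s)$. With
\eqref{eq:bernstein}, this completes part~3 and gives the upper bound in
part~5.

The lemma also gives $\|\mu-J_{i\varepsilon}\|_\infty\le C/k^2$ for
$0<\varepsilon\le1$. In the variable $\lambda=|\eta|^2$, the imaginary
part of $J_{i\varepsilon}(\xi)$ is the Poisson integral of a continuous
integrable function. As $\varepsilon\downarrow0$, therefore,
\[
\im J_{i\varepsilon}(\xi)=\int_{\mathbb R^3}
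\frac{\varepsilon F(\xi-\eta)}{(|\eta|^2-k^2)^2+\varepsilon^2}\dd\eta
\longrightarrow\frac{\pi}{2k}\int_{|\eta|=k}F(\xi-\eta)\dd S(\eta).
\]
This proves \eqref{eq:asymptotic}. Since $\widehat v(0)=m>0$, there is
$\delta\in(0,1)$ with $|\widehat v|\ge m/2$ on $\overline{B(0,2\delta)}$.
If $\bigl||\xi|-k\bigr|\le\delta$, the points of the sphere $|\eta|=k$
within distance $\delta$ of $k\xi/|\xi|$ form a cap of area $\pi\delta^2$
on which $|\xi-\eta|\le2\delta$. The integral in \eqref{eq:asymptotic} is
then at least $\pi\delta^2m^2/4$. This gives the lower bound in part~5
once $k_0$ is large enough.

\paragraph{Step 4. Estimates for the resolvent.}
Put $y=\bigl||\xi|^2-k^2\bigr|$. If $y\ge2C_0/k$, then
$|\re r(\xi)^{-1}|\ge y/2$. Otherwise
$\bigl||\xi|-k\bigr|\le2C_0/k^2\le\delta$, after increasing $k_0$, and
Step~3 gives $|\im r(\xi)^{-1}|\ge c/k$. In both cases,
\begin{equation}
|r(\xi)|\le\frac{C}{\bigl||\xi|^2-k^2\bigr|+k^{-1}}.
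\end{equation}
Thus $\|r\|_\infty\le Ck$. Using $\lambda=|\xi|^2$ and
$\sqrt\lambda\le k+\sqrt y$, we also obtain
\[
\|r\|_{L^2(\mathbb R^3)}^2
\le C\int_0^\infty\frac{\sqrt\lambda\dd\lambda}{(|\lambda-k^2|+k^{-1})^2}
\le2C\int_0^\infty\frac{k+\sqrt y}{(y+k^{-1})^2}\dd y
=C\bigl(2k^2+\pi\sqrt k\bigr).
\]
This proves part~4.

\subsection{A technical lemma}\label{sub:technical}
Here $\tau$ may have either sign.

\begin{lemma}[Automatic boundedness]\label{lem:automatic}
The operator $\widetilde\Sigma$ in part~4 of Theorem~\ref{thm:exterior} is
a bounded solution of \eqref{eq:dyson}. The function $\widetilde\mu$ in
part~6 of Theorem~\ref{thm:hom} belongs to $L^\infty$.
\end{lemma}

\begin{proof}
The sign condition gives
$|\im\ip{(H-z-\widetilde\Sigma)u}{u}|\ge|\tau|\,\|u\|^2$ on the common
domain, so $\|\widetilde R\|\le1/|\tau|$. By \eqref{eq:weak},
$\widetilde\Sigma$ is a restriction of the bounded operator
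$\Se[\widetilde R]$. Being closed and densely defined, it equals that
operator. Similarly,
$\bigl||\eta|^2-z-\widetilde\mu(\eta)\bigr|\ge|\tau|$ almost everywhere,
so \eqref{eq:mu} gives $\|\widetilde\mu\|_\infty\le\kappa/|\tau|$.
\end{proof}

\section{Appendix: the covariance map in momentum space}
\label{sec:appendix}
We verify \eqref{eq:momentum}. For a Schwartz function $u$,
\[
\mathcal F(v_au)(\eta)=\frac1{(2\pi)^3}\int_{\mathbb R^3}
e^{-ia\cdot\xi}\,\widehat v(\xi)\,(\mathcal Fu)(\eta-\xi)\dd\xi.
\]
Plancherel's identity in the variable $a$ gives
\[
\sigma^2\int_{\mathbb R^3}|\mathcal F(v_au)(\eta)|^2\dd a
=(F*|\mathcal Fu|^2)(\eta).
\]
Multiply by $\phi(\eta)$ and integrate. Since $F$ is even and integrable,
Fubini's theorem yields
\[
\ip{\SSS[A_\phi]u}{u}=\int_{\mathbb R^3}(F*\phi)\,|\mathcal Fu|^2\dd\xi
=\ip{A_{F*\phi}u}{u}.
\]
Polarization and density give \eqref{eq:momentum}.

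\begin{thebibliography}{99}
\bibitem{QVE}
O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger,
\emph{Quadratic vector equations on complex upper half-plane},
Mem. Amer. Math. Soc. \textbf{261} (2019); arXiv:1506.05095.

\bibitem{AjEK}
O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger,
\emph{Stability of the matrix Dyson equation and random matrices with
correlations}, Probab. Theory Related Fields \textbf{173} (2019),
293--373.

\bibitem{AEK}
J.~Alt, L.~Erd\H{o}s, and T.~Kr\"uger,
\emph{The Dyson equation with linear self-energy: spectral bands, edges
and cusps}, Doc. Math. \textbf{25} (2020), 1421--1539.

\bibitem{Bel}
S.~T. Belinschi,
\emph{A noncommutative version of the Julia--Wolff--Carath\'eodory
theorem}, arXiv:1510.05377.

\bibitem{BV}
S.~T. Belinschi and V.~Vinnikov,
\emph{Noncommutative hyperbolic metrics}, arXiv:1707.09762.

\bibitem{Chouard}
C.~Chouard,
\emph{Quantitative deterministic equivalent of sample covariance matrices
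with a general dependence structure}, arXiv:2211.13044.

\bibitem{EH}
C.~J. Earle and R.~S. Hamilton,
\emph{A fixed point theorem for holomorphic mappings},
Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 61--65.

\bibitem{HRS}
J.~W. Helton, R.~Rashidi Far, and R.~Speicher,
\emph{Operator-valued semicircular elements: solving a quadratic matrix
equation with positivity constraints}, Int. Math. Res. Not. (2007);
arXiv:math/0703510.

\bibitem{HMS}
J.~Hoffmann, T.~Mai, and R.~Speicher,
\emph{Computing the noncommutative inner rank by means of operator-valued
free probability theory}, arXiv:2308.03667.

\bibitem{K}
Y.~Karpeshina,
\emph{Dyson equations: existence and estimates for the self-energy},
arXiv:2611.39107.

\bibitem{Lax}
P.~D. Lax, \emph{Symmetrizable linear transformations},
Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{Louart}
C.~Louart,
\emph{A concentration of measure framework to study convex problems and
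other implicit formulation problems in machine learning},
arXiv:2010.09877.

\bibitem{MS}
A.~Montanari and B.~Saeed,
\emph{Variational formulas for the spectrum of block Wishart matrices},
arXiv:2606.27774.

\bibitem{Pastur}
L.~A. Pastur, \emph{On the spectrum of random matrices},
Theoret. and Math. Phys. \textbf{10} (1972), 67--74.

\bibitem{RS}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics II: Fourier Analysis,
Self-Adjointness}, Academic Press, 1975.
\end{thebibliography}

\end{document}
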